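\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\sO{{\mathcal O}}
\newcommand\sF{{\mathcal F}}
\newcommand\sI{{\mathcal I}}
\newcommand\rp{{\mathbf P}}
\newcommand\rc{{\mathbf C}}
\newcommand\rz{{\mathbf Z}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fa{{\mathfrak a}}
\newcommand{\pic}[1]{{\rm Pic}^0(#1)}
\newcommand{\syz}{{\rm Syz}}
\newcommand{\vol}{{\rm vol}}

\title{Regularity of subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Theta-regularity of an arbitrary subvariety of a complex polarized abelian variety in terms of its dimension $n$ and degree $d$, answering a question of Lombardi and Niu. The single integer $d/n!$ suffices. The bound is doubly exponential in it, and this order of growth is attained. On the other hand, the subvarieties representing a fixed multiple of the minimal class can have unbounded regularity.
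\end{abstract}
\maketitle

\section{Introduction}

The \emph{Castelnuovo--Mumford regularity} of a subvariety $Y\subset\rp^N$ is the least $k$ such that $H^i(\rp^N,\sI_Y(k-i))=0$ for all $i>0$. It bounds the degrees of the equations of $Y$. Gruson, Lazarsfeld and Peskine \cite{GLP} proved a sharp bound for curves which is linear in the degree, and Eisenbud and Goto \cite{EG} conjectured its extension to all dimensions. For singular varieties this fails. McCullough and Peeva \cite{MP} showed that no polynomial in the degree bounds the regularity, although some function of the degree does \cite{CCMPV}.

The corresponding notion on a polarized abelian variety $(A,\Theta)$ is due to Pareschi and Popa \cite{PP1}. A coherent sheaf $\sF$ on $A$ is \emph{$M$-regular} if, for every $i>0$, the locus
$$V^i(\sF)=\{\alpha\in\pic{A}\mid H^i(A,\sF\otimes\alpha)\neq0\}$$
has codimension greater than $i$. It is \emph{$k$-$\Theta$-regular} if $\sF\otimes\Theta^{k-1}$ is $M$-regular. The \emph{$\Theta$-regularity} of a subvariety $X\subsetneq A$ is the least $k$ for which $\sI_X$ is $k$-$\Theta$-regular. For this $k$ the subvariety is \emph{cut out by $k$-$\Theta$-equations}, meaning that $\sI_X\otimes\Theta^k$ is globally generated (\cite{PP1} Theorem 6.3).

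Lombardi and Niu \cite{LN1} proved that an integral curve of degree $d$ in a polarized abelian variety of dimension $g$ has $\Theta$-regularity at most $4d+2g+1$. In \cite{LN2} Problem 1.5 they asked for the abelian counterpart of the Eisenbud--Goto conjecture: a uniform bound for the $\Theta$-regularity of an arbitrary subvariety, in terms of its dimension and degree. In this paper we give such a bound and show that its order of growth is the right one.

Subvarieties are reduced and irreducible throughout, with no condition on their singularities. Write $\theta=c_1(\Theta)$. If $X$ has dimension $n$ and degree $d=\theta^n\cdot X$, we call
$$\delta(X):=d/n!$$
its \emph{normalized degree}. It is a positive integer, because the class $\theta^n/n!$ is integral.

\begin{theorem}\label{upper}
Let $(A,\Theta)$ be a complex polarized abelian variety and let $X\subsetneq A$ be a subvariety of dimension $n$ and normalized degree $\delta$. Let $\kappa$ be the Kodaira dimension of a desingularization of $X$. Then $\kappa\leq\min(n,\delta-1)$, and
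$$\sI_X\quad\text{is}\quad(2\delta)^{(3\kappa+4)2^\kappa}\text{-}\Theta\text{-regular}.$$
\end{theorem}

The bound involves neither the dimension of $A$ nor the type of the polarization. It is polynomial in the degree when $n$ is fixed, and it stays bounded when $\delta$ is fixed and $n$ grows. The next theorem shows that the double exponential is needed, even if one only asks for equations of $X$. In it $E$ is any elliptic curve, and $E^g$ carries the product principal polarization.

\begin{theorem}\label{lower}
There are absolute constants $c,C>0$ and a positive integer $b_0$ with the following properties.
\begin{itemize}
\item[(i)] For all integers $n,\delta\geq C$ there is a subvariety $X\subset E^{n+2}$ of dimension $n$, with $\delta(X)\leq\delta$, which is not cut out by $k$-$\Theta$-equations for any
$$k\leq\delta^{\,2^{c\min(n,\delta)}}.$$
\item[(ii)] For every $g\geq C$ there is a subvariety of $E^g$ of class $b_0\theta^2$ which is not cut out by $k$-$\Theta$-equations for any $k\leq2^{2^{cg}}$.
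\item[(iii)] Every complex polarized abelian variety of dimension $g\geq C$ contains a subvariety of class $b\theta^2$, with $b\leq Cg$, which is not cut out by $k$-$\Theta$-equations for any $k\leq2^{2^{cg}}$.
\end{itemize}
\end{theorem}

Together the two theorems determine how fast the regularity can grow. We write $f\asymp h$ if $f/h$ lies between two positive constants for large values of the variables.

\begin{cor}\label{growth}
Consider all subvarieties of all complex polarized abelian varieties.
\begin{itemize}
\item[(i)] The largest $\Theta$-regularity in dimension $n$ and normalized degree at most $\delta$ is $\delta^{\,e(n,\delta)}$, where $\log e(n,\delta)\asymp\min(n,\delta)$.
\item[(ii)] The largest $\Theta$-regularity $R(\delta)$ in normalized degree at most $\delta$ satisfies $\log\log R(\delta)\asymp\delta$.
\item[(iii)] The largest $\Theta$-regularity $R'(d)$ in degree at most $d$ satisfies
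$$\log\log R'(d)\asymp\frac{\log d}{\log\log d}.$$
Thus $R'(d)$ grows faster than every polynomial, and slower than $\exp(d^\varepsilon)$ for every $\varepsilon>0$.
\end{itemize}
\end{cor}

In the dictionary of Pareschi and Popa \cite{PP2}, subvarieties of minimal class $\theta^e/e!$ correspond to varieties of minimal degree. The subvarieties $W_n$ of a Jacobian, for example, are $3$-$\Theta$-regular in every genus (\cite{PP1} Theorem 4.1). One might therefore hope to bound the regularity of a subvariety in terms of the multiple of the minimal class that it represents. Theorem \ref{lower}(ii) shows that no such bound holds for all principally polarized abelian varieties, in contrast with \cite{CCMPV}. Part (iii) shows that no polynomial bound holds even for very general ones.

We do not determine the best constant $c$. For curves the dependence on the degree in \cite{LN1} is better than ours. Our examples are singular, and for smooth subvarieties there is a linear bound in the degree of the defining equations (\cite{PP1} Theorem 6.5).

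For Theorem \ref{upper} we first obtain a bound in terms of $n$ and $d$ from Mumford's hyperplane section argument \cite{Mu}, applied to all translates of one projective embedding. The main step is to remove $n$. We attach to $X$ an operator of trace $\delta$ on holomorphic $n$-forms, and show that its nonzero eigenvalues are totally positive algebraic integers. This gives $\kappa<\delta$, an inequality in the spirit of Ran's \cite{Ra}. We then divide $X$ by its stabilizer.

For Theorem \ref{lower} we follow \cite{MP} in starting from the ideals of Mayr and Meyer \cite{MM}. The prime ideals of \cite{MP} have degree exponential in the number of variables, which is too large here. Instead we use a specialization of Burch's three-generated ideals \cite{Bu} to encode the Mayr--Meyer syzygies in four polynomials of bounded degree in each variable. A related use of socles appears in \cite{Mc}. The syzygies of these four polynomials then occur among the equations of a subvariety of codimension two.

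\section{Setting and Proofs}

We work over $\rc$. Write $A=V/\Lambda$, and identify $\theta$ with the translation invariant K\"ahler form in its class. For a subvariety $X$ of dimension $n$ we put $\vol=\theta^n/n!$ on the smooth locus $X_{\rm reg}$, so that $\int_X\vol=\delta(X)$. Let $B$ be the identity component of the stabilizer of $X$, let $\pi:A\to A':=A/B$ be the quotient map, and set $X':=\pi(X)$. Then $X=\pi^{-1}(X')$. We have $\dim X'=\kappa$ (\cite{Ue} \S10), and the Gauss map of $X'$ is generically finite (\cite{GH} \S4).

A sheaf $\sF$ on $A$ satisfies $I.T.0$ if $V^i(\sF)=\emptyset$ for all $i>0$. The tensor product of such a sheaf with a vector bundle satisfying $I.T.0$ again satisfies $I.T.0$ (\cite{PP1} Proposition 2.9). A $k$-$\Theta$-regular sheaf is $k'$-$\Theta$-regular for all $k'\geq k$ (\cite{PP1} Theorem 6.3).

We start with a standard estimate. Sharper ones can be found in \cite{Ho}.

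\begin{lemma}\label{mumford}
A subvariety $Y\subsetneq\rp^N$ of dimension $n$ and degree $D$ has Castelnuovo--Mumford regularity at most $D^{2^n}$.
\end{lemma}

\begin{proof}
Let $Y_j$ be a general linear section of $Y$ of dimension $j$, and put $u_j=D^{2^j}$. We show by induction that $\sI_{Y_j}$ is $u_j$-regular and that $h^1(\sI_{Y_j}(k))\leq u_j-1$ for all $k\geq0$. This is clear for $Y_0$, which consists of $D$ reduced points. For $j\geq1$ the section $Y_j$ is integral, so $H^1(\sI_{Y_j})=0$. The restriction sequences then give
$$h^1(\sI_{Y_j}(k))\leq\sum_{l\geq1}h^1(\sI_{Y_{j-1}}(l))\leq u_{j-1}(u_{j-1}-1)\qquad(k\geq0).$$
By \cite{Mu} Lecture 14, the regularity of $\sI_{Y_j}$ is at most $u_{j-1}+h^1(\sI_{Y_j}(u_{j-1}-1))\leq u_{j-1}^2=u_j$.
\end{proof}

\begin{prop}\label{first}
Let $X\subsetneq A$ have dimension $n$ and degree $d$, and put $u=(3^nd)^{2^n}$. Then $\sI_X\otimes\Theta^{3u}$ satisfies $I.T.0$.
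\end{prop}

\begin{proof}
Let $\alpha\in\pic{A}$ and choose $\beta\in\pic{A}$ with $\beta^u=\alpha$. The line bundle $H=\Theta^3\otimes\beta$ embeds $A$ in a projective space $\rp$, in which $X$ has degree $3^nd$. By Lemma \ref{mumford} the groups $H^i(X,H^u)$ vanish for $i>0$, and the map $H^0(\rp,\sO(u))\to H^0(X,H^u)$ is surjective. This map factors through $H^0(A,H^u)$, and $H^u$ has no higher cohomology on $A$. Hence $\sI_X\otimes H^u=\sI_X\otimes\Theta^{3u}\otimes\alpha$ has no higher cohomology.
\end{proof}

We will apply this proposition to $X'$. The next two propositions control its dimension and its degree.

\begin{prop}\label{rank}
Let $\rho$ be the rank of the restriction map $H^0(A,\Omega^n_A)\to H^0(X_{\rm reg},\Omega^n_{X_{\rm reg}})$. Then
$$\kappa+1\leq\rho\leq\delta(X).$$
\end{prop}

\begin{proof}
The image of the Gauss map of $X$ has dimension $\kappa$. In the Pl\"ucker embedding it spans a linear space of dimension $\rho-1$. This gives the first inequality.

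For the second, the map $v\mapsto\iota_v\theta$ sends $\Lambda$ to $\Lambda^*$. Composing its $n$-th exterior power with the cap product by $[X]$, we obtain an endomorphism
$$U:H^n(A,\rz)\longrightarrow H_n(A,\rz)=\textstyle\bigwedge^n\Lambda\longrightarrow\bigwedge^n\Lambda^*=H^n(A,\rz).$$
Choose coordinates on $V$ with $\theta=\frac i2\sum dz_j\wedge d\bar z_j$. After multiplying $U$ by a sign depending only on $n$, we have
$$U(dz_I)=\sum_{|J|=n}\Big(\frac{i^{n^2}}{2^n}\int_Xdz_I\wedge d\bar z_J\Big)\,dz_J.$$
So $U$ preserves $H^0(A,\Omega_A^n)$. Its restriction $U_0$ to this space is Hermitian and positive semidefinite, of rank $\rho$ and trace $\int_X\vol=\delta(X)$. The nonzero eigenvalues $\lambda_1,\ldots,\lambda_\rho$ of $U_0$ are algebraic integers, since $U$ is integral.

The operator $U_0$ also has an algebraic description. Let $\widetilde X$ be a desingularization of $X$. Up to a sign depending only on $n$, the operator $U_0$ is the composition
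$$H^0(A,\Omega_A^n)\longrightarrow H^n(A,\sO_A)^*=\textstyle\bigwedge^nH^1(A,\sO_A)^*\longrightarrow\bigwedge^nH^0(A,\Omega_A^1).$$
The first map is given by pull-back to $\widetilde X$ and Serre duality. The second is induced by the algebraic Chern class of $\Theta$ in $H^1(A,\Omega_A^1)=H^1(A,\sO_A)\otimes H^0(A,\Omega_A^1)$. These two maps differ from their topological counterparts by the factors $(2\pi i)^{-n}$ and $(2\pi i)^n$, which cancel.

It follows that, for every automorphism $\sigma$ of $\rc$, the nonzero eigenvalues attached to the conjugate triple $(A^\sigma,\Theta^\sigma,X^\sigma)$ are the numbers $\sigma(\lambda_j)$. They are therefore positive real numbers, and their sum is $\delta(X^\sigma)=\delta(X)$. As $\prod\lambda_j$ is a nonzero algebraic integer, we can choose $\sigma$ with $\prod\sigma(\lambda_j)\geq1$. The inequality of arithmetic and geometric means now gives $\delta(X)\geq\rho$.
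\end{proof}

\begin{prop}\label{quotient}
Put $\delta=\delta(X)$. There is a polarization $\Theta'$ on $A'$, with class $\theta'$, such that $\delta\theta-\pi^*\theta'$ is semipositive and the normalized degree $\delta'$ of $X'$ in $(A',\Theta')$ is at most $\delta^{\kappa+1}$.
\end{prop}

\begin{proof}
If $n=0$ take $\Theta'=\Theta$. Assume $n\geq1$. For $x\in X_{\rm reg}$ let $P_x$ be the orthogonal projection of $V$ onto $T_xX$, and put $P=\int_XP_x\,\vol$. Choose unitary coordinates $z_j=x_j+iy_j$ in which $P$ is diagonal. Its eigenvalues $p_j$ lie in $[0,\delta]$.

For an invariant $(1,1)$-form $\eta$, the restriction of $\eta\wedge\theta^{n-1}/(n-1)!$ to $X_{\rm reg}$ is ${\rm tr}(\eta P_x)\,\vol$. Hence
$$[X]\cap\frac{\theta^{n-1}}{(n-1)!}=\sum_jp_j\,\frac{\partial}{\partial x_j}\wedge\frac{\partial}{\partial y_j}.$$
This class lies in $\bigwedge^2\Lambda$. Its image in $\bigwedge^2\Lambda^*$ under the map induced by $v\mapsto\iota_v\theta$ is the form $\psi=\sum p_j\,dx_j\wedge dy_j$, which is therefore integral.

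The integral $(1,1)$-form $\delta\theta-\psi$ corresponds to the operator $\int_X(1-P_x)\,\vol$. So it is semipositive, and its kernel consists of the vectors which are tangent to $X_{\rm reg}$ at every point. These vectors form the Lie algebra of $B$. Thus $\delta\theta-\psi=\pi^*\theta'$ for the class $\theta'$ of a polarization on $A'$, and $\delta\theta-\pi^*\theta'=\psi$ is semipositive.

On $T_xX$ the form $\pi^*\theta'$ has rank $\kappa$, and its eigenvalues with respect to $\theta$ are at most $\delta$. Integrating along the fibers of $X\to X'$, we find
$$\delta'\leq\delta(B)\,\delta'=\int_X\frac{(\pi^*\theta')^\kappa}{\kappa!}\wedge\frac{\theta^{n-\kappa}}{(n-\kappa)!}\leq\delta^\kappa\int_X\vol=\delta^{\kappa+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We have $\kappa\leq\min(n,\delta-1)$ by Proposition \ref{rank}. Take $\Theta'$ and $\delta'$ as in Proposition \ref{quotient}. Since $3^\kappa\kappa!\leq(2\delta)^{2\kappa}$, we have
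$$u:=(3^\kappa\kappa!\,\delta')^{2^\kappa}\leq(2\delta)^{(3\kappa+1)2^\kappa}.$$
By Proposition \ref{first} the sheaf $\sI_{X'}\otimes(\Theta')^{3u}$ satisfies $I.T.0$.

For $\alpha\in\pic{A}$ the line bundle $M=\Theta^{3\delta u+1}\otimes\pi^*(\Theta')^{-3u}\otimes\alpha$ is ample. Its higher direct images under $\pi$ vanish, and $\pi_*M$ is a vector bundle satisfying $I.T.0$. As $\pi$ is smooth we have $\sI_X=\pi^*\sI_{X'}$, and so
$$H^i\big(A,\sI_X\otimes\Theta^{3\delta u+1}\otimes\alpha\big)=H^i\big(A',\sI_{X'}\otimes(\Theta')^{3u}\otimes\pi_*M\big)=0\quad\text{for all }i>0.$$
Hence $\sI_X$ is $(3\delta u+2)$-$\Theta$-regular. Finally $3\delta u+2\leq(2\delta)^3u\leq(2\delta)^{(3\kappa+4)2^\kappa}$.
\end{proof}

We turn to the examples. For polynomials $f_1,\ldots,f_m$ we write $\syz(f)$ for the module of vectors $(a_1,\ldots,a_m)$ with $\sum a_if_i=0$. The degree of a vector is the largest degree of its entries. We use the following result of Mayr and Meyer \cite{MM}, in the form given by Bayer and Stillman \cite{BS}.

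\begin{theorem}\label{mm}
There is an integer $C_0$ with the following property. For all $r\geq1$ and $D\geq2$ there are nonzero polynomials $f_1,\ldots,f_m\in\rc[z_1,\ldots,z_N]$ of degree at most $C_0D$, with $N\leq C_0r$ and $2\leq m\leq C_0r$, such that $\syz(f)$ is not generated by vectors of degree less than $D^{2^r}$.
\end{theorem}

To replace the $f_i$ by four polynomials we need a lemma.

\begin{lemma}\label{socle}
Let $m\geq2$ and $T=\rc[x_0,\ldots,x_{m+1}]$. For $1\leq i\leq m$ put $y_i=x_{i-1}+x_{i+1}$. Let $J$ be the ideal generated by
$$P_1=\prod_{i=1}^mx_i,\qquad P_2=\prod_{i=1}^my_i,\qquad P_3=\sum_{i=1}^m\ \prod_{1\leq j\leq m,\ j\neq i}x_jy_j.$$
Then there is $\sigma\in T\setminus J$ such that $x_j\sigma\in J$ for $0\leq j\leq m+1$.
\end{lemma}

\begin{proof}
Put $\fp_i=(x_i,y_i)$ and $\fa=\fp_1\cdots\fp_m$. A sum of $j\geq2$ of the ideals $\fp_i$ has height at least $j+2$. Indeed it contains $j$ of the variables, and also the forms $y_i$ with the smallest and the largest index, and these $j+2$ linear forms are independent.

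Take the tensor product of the resolutions $T\to T^2$ of the ideals $\fp_i$, and augment it by the multiplication map to $T$, whose image is $\fa$. Localize this complex at a prime $\fq$ containing exactly $j$ of the $\fp_i$. If $j=0$ it is split exact. If $j\geq1$ it is homotopy equivalent to a minimal free complex of length $j+1\leq{\rm ht}\,\fq$. By the acyclicity lemma \cite{PS} and induction on ${\rm ht}\,\fq$, the complex resolves $T/\fa$. For $j\geq1$ the Auslander--Buchsbaum formula gives
$${\rm depth}\,(T/\fa)_\fq={\rm ht}\,\fq-j-1.$$
Hence the $\fp_i$ are the only associated primes of $\fa$, so that $\fa=\bigcap\fp_i$. Moreover $T/\fa$ has depth $1$ at the origin.

The ideal $\fa$ is generated by the products which contain one of $x_i,y_i$ for each $i$. Multiplying such a product by any term of $P_3$ gives a multiple of $P_1$ or of $P_2$. Thus $\fa\subset(P_1,P_2):P_3$. The reverse inclusion holds because $(P_1,P_2)\subset\fp_i$ and $P_3\notin\fp_i$ for every $i$. We obtain an exact sequence
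$$0\longrightarrow T/\fa\stackrel{P_3}{\longrightarrow}T/(P_1,P_2)\longrightarrow T/J\longrightarrow0.$$
The polynomials $P_1$ and $P_2$ are coprime, so the middle term has depth $m\geq2$ at the origin. Therefore $T/J$ has depth $0$ there, which is the assertion.
\end{proof}

Fix $r$, $D$ and $f_1,\ldots,f_m$ as in Theorem \ref{mm}. In the ring $R=\rc[z_1,\ldots,z_N,x_0,\ldots,x_{m+1}]$ put
$$G_i=P_i(x_0^2,\ldots,x_{m+1}^2)\quad(i=1,2,3),\qquad G_4=\sum_{i=1}^mf_ix_i.$$
These polynomials have degree at most $6$ in each $x_j$ and at most $C_0D$ in each $z_j$. By the \emph{$z$-degree} we mean the total degree in $z_1,\ldots,z_N$. We may adjoin to $R$ further variables of $z$-degree zero, and the next two propositions remain true when we do.

\begin{prop}\label{four}
The module $\syz(G_1,\ldots,G_4)$ is not generated by vectors of $z$-degree less than $D^{2^r}$.
\end{prop}

\begin{proof}
We may set any additional variables equal to zero. Suppose that the module is generated over $R$ by vectors of $z$-degree less than $D^{2^r}$. Multiplying them by monomials in the $x_j$, we see that it is also generated over $\rc[z]$ by such vectors. To contradict Theorem \ref{mm} it is enough to find a $\rc[z]$-linear surjection $\syz(G_1,\ldots,G_4)\to\syz(f)$ which does not raise the $z$-degree.

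Put $T'=\rc[x_0^2,\ldots,x_{m+1}^2]$, and let $J'\subset T'$ be the ideal generated by $G_1,G_2,G_3$. By Lemma \ref{socle} there is $\sigma\in T'\setminus J'$ with $x_j^2\sigma\in J'$ for all $j$. Choose a linear form $\lambda:T'\to\rc$ with $\lambda(J')=0$ and $\lambda(\sigma)=1$. Extend it to a $\rc[z]$-linear map $T'[z]\to\rc[z]$.

The ring $R$ is free over $T'[z]$ on the squarefree monomials in the $x_j$. Put $\xi=x_0\cdots x_{m+1}$. Given a syzygy $(h_1,\ldots,h_4)$, let $b_i\in T'[z]$ be the coefficient of $\xi/x_i$ in $h_4$. The coefficient of $\xi$ in $h_4G_4$ is $\sum f_ib_i$, and it lies in $J'T'[z]$. So $(\lambda(b_1),\ldots,\lambda(b_m))\in\syz(f)$. This defines the map.

To see that it is surjective, let $(a_i)\in\syz(f)$ and put $h_4=\sigma\sum a_i\,\xi/x_i$. Then
$$h_4G_4=\sigma\sum_{i\neq j}a_if_j\,x_j\xi/x_i.$$
Each monomial $x_j\xi/x_i$ is divisible by $x_j^2$, so $h_4G_4\in(G_1,G_2,G_3)$. Thus $h_4$ is the last entry of a syzygy, and this syzygy maps to $(a_i)$.
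\end{proof}

Next we place these syzygies in the ideal of a subvariety. Let $U$ be a smooth affine surface, and let $u,v$ be functions generating the ideal of a point $o\in U$. Let $S$ be the coordinate ring of a smooth affine variety, and suppose that $S$ is an $R$-algebra with a fixed finite basis over $R$. The $z$-degree of an element of $S$, or of $\sO(U)\otimes S$, is the largest $z$-degree of its coordinates in this basis. Put $\fm=(u,v)\subset\sO(U)\otimes S$ and $\Sigma=V(\fm)$.

Choose four distinct points $p_i=(1,t_i)\in\rc^2$. Put $Q_0=\prod_{i=1}^4(v-t_iu)$, and let $F_0\in R[u,v]$ be the cubic form with $F_0(p_i)=G_i$ for $i=1,\ldots,4$.

\begin{prop}\label{pinch}
Let $Q,F\in\sO(U)\otimes S$ satisfy
\begin{equation}\label{jets}
Q\equiv Q_0\pmod{\fm^7},\qquad F\equiv F_0\pmod{\fm^6}.
\end{equation}
Let $I$ be the ideal of the schematic closure of $\{Q=F=0\}\setminus\Sigma$. Then $I$ is not generated by elements of $z$-degree less than $D^{2^r}$.
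\end{prop}

\begin{proof}
Let $W$ be the blow-up of $U\times{\rm Spec}\,S$ along $\Sigma$, with exceptional divisor $\Delta$. Regard $Q$ and $F$ as sections of $\sO_W(-4\Delta)$ and $\sO_W(-3\Delta)$, and let $Z\subset W$ be their common zero scheme. By \eqref{jets} the section $Q$ cuts out on $3\Delta$ four disjoint copies of ${\rm Spec}\,S[u]/(u^3)$. On the $i$-th copy we have $v=t_iu$ and $F/u^3=G_i$. Hence
\begin{equation}\label{sheets}
\sO(Z\cap3\Delta)=\prod_{i=1}^4\,(S/G_iS)[u]/(u^3).
\end{equation}
In particular $Q/u^4$, $F/u^3$ and $u$ form a regular sequence at every point of $Z\cap\Delta$. So $Z$ is the schematic closure of $Z\setminus\Delta$, and $I=H^0(W,\sI_Z)$. For the same reason the sequence
$$0\longrightarrow\sI_Z(-3\Delta)\longrightarrow\sI_Z\longrightarrow\sI_{Z\cap3\Delta/3\Delta}\longrightarrow0$$
is exact. Its first term is a quotient of $\sO_W(\Delta)\oplus\sO_W$, which has no $H^1$. Since $W$ is covered by two affine charts, $H^1$ is right exact on $W$, and so $H^1(W,\sI_Z(-3\Delta))=0$.

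We have $H^0(\sO_{3\Delta})=S[u,v]/(u,v)^3$. By \eqref{sheets} and the vanishing just proved, the image of $I$ in this ring is $M\otimes_RS$, where
$$M=M_0\oplus M_1\oplus M_2,\qquad M_j=\{w\in R[u,v]_j\mid w(p_i)\in G_iR\ \text{ for }i=1,\ldots,4\}.$$

Suppose that $I$ is generated by elements of $z$-degree at most $k$. The coordinates of their images lie in $M$. They generate $M$ as an $R[u,v]$-module, because $S$ is faithfully flat over $R$. Taking homogeneous components in $u,v$ and multiplying by monomials in $u,v$, we see that the $R$-module $M_2$ is generated by elements of $z$-degree at most $k$.

A binary quadratic form $w$ is determined by its values at the $p_i$. These values are subject to a single relation $\sum c_iw(p_i)=0$, where all the $c_i\in\rc$ are nonzero. Therefore
$$w\longmapsto\big(c_iw(p_i)/G_i\big)_{1\leq i\leq4}$$
is an isomorphism $M_2\to\syz(G_1,\ldots,G_4)$, and it does not raise the $z$-degree. By Proposition \ref{four} we get $k\geq D^{2^r}$.
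\end{proof}

It remains to choose $Q$ and $F$ globally.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $g-2$ be the number of variables of $R$. For (i) and (ii) write $E^g=E^2\times E^{g-2}$. Let $H_j$ be the divisor on which the $j$-th coordinate is $0$, so that $\Theta=\sO(H_1+\cdots+H_g)$. Let $U$ be a small affine neighborhood of the origin $o$ of $E^2$, on which we trivialize $\sO(H_1)$ and $\sO(H_2)$.

Let $S$ be the coordinate ring of $(E\setminus0)^{g-2}$, and identify the variables of $R$ with the Weierstrass functions $\wp$ of its factors. Then $S$ is free over $R$ on the squarefree monomials in the derivatives $\wp'$. The space $H^0(E,\sO(k\cdot0))$ is spanned by the functions $\wp^l$ with $2l\leq k$ and $\wp^l\wp'$ with $2l+3\leq k$. So a section of $\Theta^k$ restricts to an element of $\sO(U)\otimes S$ of $z$-degree at most $Nk$.

Fix a large integer $a$, independent of $r$, $D$ and $g$. We use the line bundles
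\begin{align*}
L_1&=\sO(aH_1+aH_2),&L_2&=\Theta^{aD}&&\text{for (i)},\\
L_1&=\Theta^a(H_1-6H_2),&L_2&=\Theta^a(6H_2-H_1)&&\text{for (ii), with }D=2.
\end{align*}
The polynomials $G_i$ have degree at most $\max(6,C_0D)$ in each variable. Hence, for $a$ large, there are sections $Q$ of $L_1$ and $F$ of $L_2$ satisfying \eqref{jets}. We take general such sections.

Put $\overline\Sigma=H_1\cap H_2$. We are free to add to $Q$ and $F$ any sections vanishing to order $7$ along $\overline\Sigma$. For $a$ large these sections embed $E^g\setminus\overline\Sigma$, except in the case of $L_1$ in (i), where they embed $E^2\setminus o$. By Bertini's theorem $\{Q=F=0\}\setminus\overline\Sigma$ is smooth and irreducible of codimension two. Let $X$ be its closure.

At the generic point of $\overline\Sigma$ the initial forms $Q_0$ and $F_0$ are coprime, so the two divisors meet there with multiplicity $4\cdot3$. Thus
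\begin{equation}\label{class}
[X]=c_1(L_1)\,c_1(L_2)-12\,H_1H_2.
\end{equation}
By Proposition \ref{pinch},
\begin{equation}\label{large}
\sI_X\otimes\Theta^k\text{ is globally generated}\quad\Longrightarrow\quad Nk\geq D^{2^r}.
\end{equation}

(i) We adjoin no further variables, so that $g=N+m+4$. By \eqref{class},
$$\delta(X)\leq a^2D\,\frac{(H_1+H_2)\cdot\theta^{g-1}}{(g-2)!}=2a^2D(g-1).$$
So there is an integer $C_1$, independent of $r$ and $D$, with $N\leq\dim X\leq C_1r$ and $\delta(X)\leq C_1rD$. Given large $n$ and $\delta$, choose
$$r=\Big\lfloor\frac{\min(n,\delta)}{2C_1}\Big\rfloor,\qquad D=\Big\lfloor\frac{\delta}{C_1r}\Big\rfloor\geq2.$$
Then $\dim X\leq n$ and $\delta(X)\leq\delta\leq2C_1rD\leq D^{2C_1r}$. If $\sI_X\otimes\Theta^k$ is globally generated and $r$ is large, then \eqref{large} gives
$$k\geq D^{2^r-C_1r}\geq\delta^{(2^r-C_1r)/(2C_1r)}>\delta^{\,2^{r/2}}.$$
Finally we replace $X$ by $X\times E^{n-\dim X}\subset E^{n+2}$. This does not change the normalized degree. The lower bound on $k$ persists, as one sees by restricting to $E^g\times\{0\}$.

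(ii) Given a large $g$, take $r=\lfloor(g-4)/(2C_0)\rfloor$ and adjoin variables until $R$ has $g-2$ of them. Since $H_1^2=H_2^2=0$, formula \eqref{class} gives
$$[X]=a^2\theta^2-(H_1-6H_2)^2-12\,H_1H_2=a^2\theta^2.$$
We put $b_0=a^2$ and conclude by \eqref{large}.

(iii) Choose $r$, $D$ and $R$ as in (ii), but now take $U=\rc^2$ and $S=R$. Let $Q-Q_0$ and $F-F_0$ be general polynomials of degree at most $8$ in $\fm^7$. By Bertini's theorem $\{Q=F=0\}\setminus\Sigma$ is smooth and irreducible. Let $Y$ be its closure in $\rp^g$. The total degree of $F$ is at most a constant times $g$, and by B\'ezout's theorem so is $\deg Y$. By Proposition \ref{pinch} the sheaf $\sI_Y(l)$ is not globally generated for $l<2^{2^r}$.

Let $(A,\Theta)$ have dimension $g$. Choose a finite morphism $\varphi:A\to\rp^g$ with $\varphi^*\sO(1)=\Theta^2$, and compose it with a general automorphism of $\rp^g$. Put $X=\varphi^{-1}(Y)$. It has class $4\deg(Y)\,\theta^2$. It is reduced, because $\varphi$ is flat, and is \'etale over the generic point of $Y$. If $\widetilde Y$ is a desingularization of $Y$, then $\widetilde Y\times_{\rp^g}A$ is smooth by Kleiman's theorem \cite{Kl}. It is connected by the Fulton--Hansen theorem \cite{FH}, since $\dim Y+\dim A>g$. Hence $X$ is irreducible.

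Suppose that $\sI_X\otimes\Theta^k$ is globally generated. Then so is $\sI_X\otimes\Theta^{2k+2}=\varphi^*\sI_Y(k+1)$. Pushing forward, we see that $\sI_Y(k+g+2)\otimes\varphi_*\sO_A$ is a quotient of a direct sum of copies of $(\varphi_*\sO_A)(g+1)$. The latter sheaf is $0$-regular, and hence globally generated. As $\sO_{\rp^g}$ is a direct summand of $\varphi_*\sO_A$, the sheaf $\sI_Y(k+g+2)$ is globally generated. Therefore $k\geq2^{2^r}-g-2$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Part (i) combines Theorem \ref{upper} with Theorem \ref{lower}(i). Part (ii) follows in the same way, taking $n=\delta$ for the lower bound.

For (iii), a subvariety of dimension $n$ and degree at most $d$ has $\delta\leq d$ and $n!\leq d$. So $n\leq(1+o(1))\log d/\log\log d$, and Theorem \ref{upper} gives the upper bound. For the lower bound we apply Theorem \ref{lower}(i) with $\delta=n$, where $n$ is the largest integer such that $n\cdot n!\leq d$.
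\end{proof}

\begin{thebibliography}{CCMPV}

\bibitem[BS]{BS} D.~Bayer and M.~Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem[Bu]{Bu} L.~Burch, \emph{A note on the homology of ideals generated by three elements in local rings}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 949--952.

\bibitem[CCMPV]{CCMPV} G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva and M.~Varbaro, \emph{Regularity of prime ideals}, Math. Z. \textbf{291} (2019), 421--435.

\bibitem[EG]{EG} D.~Eisenbud and S.~Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem[FH]{FH} W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 355--452.

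\bibitem[GLP]{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[Ho]{Ho} L.~T.~Hoa, \emph{Finiteness of Hilbert functions and bounds for Castelnuovo--Mumford regularity of initial ideals}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4519--4540.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[LN1]{LN1} L.~Lombardi and W.~Niu, \emph{Regularity of curves in abelian varieties}, arXiv preprint (2012).

\bibitem[LN2]{LN2} L.~Lombardi and W.~Niu, \emph{Theta-regularity of curves and Brill--Noether loci}, arXiv:1410.8047.

\bibitem[MM]{MM} E.~Mayr and A.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

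\bibitem[Mc]{Mc} J.~McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2017--2023.

\bibitem[MP]{MP} J.~McCullough and I.~Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Annals of Mathematics Studies \textbf{59}, Princeton University Press, 1966.

\bibitem[PP1]{PP1} G.~Pareschi and M.~Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

\bibitem[PP2]{PP2} G.~Pareschi and M.~Popa, \emph{Generic vanishing and minimal cohomology classes on abelian varieties}, Math. Ann. \textbf{340} (2008), 209--222.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

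\bibitem[Ra]{Ra} Z.~Ran, \emph{On subvarieties of abelian varieties}, Invent. Math. \textbf{62} (1981), 459--479.

\bibitem[Ue]{Ue} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics \textbf{439}, Springer, 1975.

\end{thebibliography}

\end{document}
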